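# Short proofs for the values of the numerical index with respect to an operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín, Merí, Pérez and Quero determined or bounded the numerical indices with respect to operators between classical Banach spaces. Their proofs for function spaces rest on several theorems about extreme operators, and their proof for complex Hilbert spaces rests on JB\*-triple theory. We give direct proofs from two elementary inequalities. The argument for $C(K)$-spaces needs no hypothesis on the compact spaces, and so also answers a question in their paper.

## 1. Statement and background

All spaces are nonzero, and scalars are real or complex unless specified. Let $u$ be a unit vector of a normed space $Z$. A *state at $u$* is a functional $\varphi\in Z^*$ with $\|\varphi\|=\varphi(u)=1$. As in [K], put

$$v(z)=\max\{|\varphi(z)|:\varphi\text{ a state at }u\},\qquad n(Z,u)=\inf_{\|z\|=1}v(z),$$

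and $\mathcal N(Z)=\{n(Z,u):\|u\|=1\}$. For a norm-one operator $G:X\to Y$, the *numerical index with respect to $G$* is $n_G=n(\mathcal L(X,Y),G)$. The appendix checks that the other usual definitions agree with this one.

The central result of [K] is the description of $\mathcal N(\mathcal L(X,Y))$ announced in its abstract and proved in its Section 4. We collect it in one theorem, with some hypotheses removed.

**Main Theorem.**

**(A)** For all compact Hausdorff spaces $K,L$, not both singletons,
$$\mathcal N\big(\mathcal L(C(K),C(L))\big)=\{0,1\}.$$
For $\sigma$-finite measures $\mu,\nu$, the same equality holds for $\mathcal L(L_\infty(\mu),L_\infty(\nu))$ unless both spaces are one-dimensional. Also $\mathcal N\big(\mathcal L(L_1(\mu),L_1(\nu))\big)\subseteq\{0,1\}$.

**(B)** If $X$ or $Y$ is a complex Hilbert space of dimension at least two, then $\mathcal N(\mathcal L(X,Y))\subseteq[0,\frac12]$. If both are, then $n_G=\frac12$ for unitary $G$ and $n_G=0$ otherwise. In that case the set of values is $\{0,\frac12\}$ if $X$ and $Y$ are isometrically isomorphic, and $\{0\}$ if they are not.

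**(C)** Let $H$ be a real Hilbert space of dimension at least two. If $X$ or $Y$ is $H$, $\mathcal L(H)$, or the space $\mathcal K(H)$ of compact operators, then $\mathcal N(\mathcal L(X,Y))=\{0\}$.

**(D)** If $X$ or $Y$ is the real space $\ell_p(\Gamma)$, where $1<p<\infty$ and $|\Gamma|\ge2$, then
$$\mathcal N(\mathcal L(X,Y))\subseteq[0,M_p],\qquad M_p=\max_{0\le t\le1}\frac{|t^{p-1}-t|}{1+t^p}.$$

### Previous proofs

The simplest earlier proofs I know are those of [K].

For (A), they use the fact that $n_G>0$ makes $G$ an extreme point of the unit ball. They then quote theorems saying that extreme operators are *nice*, meaning that their adjoints send point masses to unimodular multiples of point masses. These theorems are due to Blumenthal, Lindenstrauss and Phelps [BLP], Amir and Lindenstrauss [AL], Sharir [S1] and Gendler [G]. Each needs a hypothesis such as metrizability, scatteredness or extremal disconnectedness. That route cannot cover all compact spaces, because extreme operators need not be nice [S3]. The $L_1$ case uses a further theorem of Sharir [S2].

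For the dichotomy in (B), [K] regards $\mathcal L(X,Y)$ as a JB\*-triple and quotes the description of geometrically unitary elements of such triples [CR, Theorem 4.2.24].

In (C), [K] excludes odd-dimensional $H$ when the domain is $\mathcal L(H)$ or $\mathcal K(H)$. In (D), it excludes odd $|\Gamma|$. When $\ell_p(\Gamma)$ is the range, recent results of Choi, Han and Jung on Lipschitz maps [CHJ] remove the latter restriction.

### What is new

- One three-step argument proves all of (A), with no theorem on extreme operators and no distinction between real and complex scalars. It covers all $K$ and $L$, and answers the question in [K, Remark 4.16].
- The JB\*-triple theorem in (B) is replaced by the Cauchy–Schwarz inequality and the decomposition of an operator into real and imaginary parts.
- Parts (C) and (D), and the upper bound in (B), already had short proofs. We keep their idea and remove the parity restrictions. This answers the question following [K, Theorem 4.7].

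Sections 2–5 contain the whole proof. They use no result of [K], only textbook facts: the Hahn–Banach, Baire, Urysohn and Riesz theorems, polar decomposition of measures, basic properties of self-adjoint operators, and the representation of $L_\infty$ as a $C(K)$.

Three other statements in [K] are labelled as theorems, and Section 6 gives direct proofs of these as well. We do not treat its remaining propositions, such as those on stability under sums and compositions.

## 2. Two inequalities

Let $\varphi$ be a state at $u$ and let $t>0$. Then $\max_{|w|=t}|1+w\varphi(z)|=1+t|\varphi(z)|$, and the average of the two numbers $|1\pm\varphi(z)|^2$ is $1+|\varphi(z)|^2$. Hence

$$1+t\,v(z)\le\max_{|w|=t}\|u+wz\|,\tag{1}$$

$$1+v(z)^2\le\max_\pm\|u\pm z\|^2.\tag{2}$$

We use these together with $v(z)\ge n(Z,u)\|z\|$.

Suppose that an operator $A$, acting on $X$ or on $Y$, satisfies $\|I+wA\|\le1+c|w|+o(|w|)$ as $w\to0$. The same bound holds for $\|G+wGA\|$ or $\|G+wAG\|$, respectively. Letting $t\to0$ in (1) gives

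$$n_G\|GA\|\le c\qquad\text{or}\qquad n_G\|AG\|\le c,\quad\text{respectively.}\tag{3}$$

This use of compositions is the idea of [K, Lemma 3.7].

## 3. Function spaces: proof of (A)

For $T:C(K)\to C(L)$, $a\in C(L)$ and $g\in C(K)$, write $aT$ for the operator $f\mapsto a\cdot Tf$, and $T^g$ for $f\mapsto T(gf)$.

**Proposition.** *Let $Z$ be a linear subspace of $\mathcal L(C(K),C(L))$ that is stable under all the maps $T\mapsto aT$ and $T\mapsto T^g$. Then $\mathcal N(Z)\subseteq\{0,1\}$.*

*Proof.* For $t\in L$, let $T_t$ be the regular Borel measure on $K$ representing $f\mapsto(Tf)(t)$. Then $\|T\|=\sup_t\|T_t\|$. The function $t\mapsto\|T_t\|$ is lower semicontinuous, being a supremum of continuous functions.

Let $G\in Z$ have norm one, and suppose that $n=n(Z,G)>0$. Put
$$D=\{t\in L:\|G_t\|=1\}.$$

**Step 1: $\|T\|=\sup_{t\in D}\|T_t\|$ for every $T\in Z$.**

Let $\|T\|=1$ and $0<r<1$. Suppose that the nonempty open set $U=\{t:\|T_t\|>r\}$ misses $D$. Then $U$ is covered by the closed sets $\{t:\|G_t\|\le1-1/j\}$, $j\in\mathbb N$. By Baire's theorem, one of them contains a nonempty open set $V\subseteq U$.

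For this $j$, take a nonzero continuous $a:L\to[0,1/j]$ vanishing off $V$. Then $\|G\pm aT\|\le1$ and $aT\ne0$. This contradicts (2).

**Step 2: for $\tau\in D$, the measure $G_\tau$ is supported at one point.**

Let $h:K\to[0,1]$ be continuous. Put $g=h-\int h\,d|G_\tau|$ and $S=G^g$. Since $|G_\tau|$ is a probability measure, $-1\le g\le1$ and $\int g\,d|G_\tau|=0$. The two functions

$$p_\pm(t)=\|G_t\pm S_t\|=\int(1\pm g)\,d|G_t|$$

are lower semicontinuous and equal $1$ at $\tau$. So, given $\varepsilon>0$, both exceed $1-\varepsilon$ on an open neighbourhood $U$ of $\tau$. But $p_++p_-\le2$ everywhere, so both are also less than $1+\varepsilon$ on $U$.

Take a continuous $a:L\to[0,1]$ with $a(\tau)=1$ and vanishing off $U$. The identity

$$G_t\pm a(t)S_t=(1-a(t))G_t+a(t)(G_t\pm S_t)$$

gives $\|G\pm aS\|\le1+\varepsilon$. Since $\|aS\|\ge\|S_\tau\|$, inequality (2) yields

$$1+n^2\|S_\tau\|^2\le(1+\varepsilon)^2.$$

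As $\varepsilon$ is arbitrary, $\int|g|\,d|G_\tau|=\|S_\tau\|=0$. Thus $h$ is constant on the support of $G_\tau$. Such functions $h$ separate the points of $K$, so the support is a single point.

**Step 3: $v(T)=\|T\|$ for every $T\in Z$.**

Let $\tau\in D$, so that $G_\tau=\lambda\delta_s$ with $|\lambda|=1$. Choose a Borel function $\sigma$ with $|\sigma|=1$ everywhere and $\int\sigma\,dT_\tau=\|T_\tau\|$. The functional

$$R\longmapsto\frac1{\lambda\sigma(s)}\int\sigma\,dR_\tau$$

is a state at $G$. Hence $v(T)\ge\|T_\tau\|$. By Step 1, $v(T)=\|T\|$, and so $n=1$. ∎

*Proof of (A).* The Proposition applies to the whole space $\mathcal L(C(K),C(L))$. To see that both values occur, fix $s\in K$.

- The operator $Gf=f(s)\mathbf 1$ has $G_t=\delta_s$ for all $t$. The states in Step 3 give $n_G=1$.
- If $K$ has another point $s'$, then $Gf=\frac12(f(s)+f(s'))\mathbf 1$ violates Step 2, so $n_G=0$.
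- If $L$ has at least two points, take norm-one $a,b\in C(L)$ with $ab=0$. Then $Gf=f(s)a$ and $Tf=f(s)b$ violate Step 1, so $n_G=0$.

By the commutative Gelfand–Naimark theorem, complex $L_\infty(\mu)$ is isometrically $*$-isomorphic to an algebra $C(K)$. Restricting to real-valued functions gives the real version. This proves the $L_\infty$ statement.

Finally, $T\mapsto T^*$ is a linear isometry from $\mathcal L(L_1(\mu),L_1(\nu))$ onto a subspace $Z$ of $\mathcal L(L_\infty(\nu),L_\infty(\mu))$. Each multiplication operator on $L_\infty$ is the adjoint of the same multiplication on $L_1$. So $Z$ satisfies the hypothesis of the Proposition. ∎

**Remark.** In $\mathcal L(C(K),C(L))$, we have $n_G=1$ if $G$ is nice and $n_G=0$ otherwise. The first assertion is Step 3. Conversely, suppose $n_G>0$. Applying Step 1 to the operators $f\mapsto f(s)b$ shows that $D$ is dense. The map $t\mapsto G_t$ is weak\* continuous, and it sends $D$ into the weak\* compact set $\{\lambda\delta_s:|\lambda|=1,\ s\in K\}$. Hence $G$ is nice. In particular, Sharir's non-nice extreme operators have index $0$, which settles the question in [K, Remark 4.16].

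The mean-zero perturbation in Step 2 is the classical way to find the extreme points of a ball of measures. Localization by bump functions is also standard; see [BLP], and [HS] for related work on strongly extreme points. The saving comes from (2), which tolerates an error $\varepsilon$. We therefore need $g$ to have mean zero at only one point $\tau$, and semicontinuity controls the nearby points.

## 4. Complex Hilbert spaces: proof of (B)

**The upper bound.** For orthonormal vectors $e,f$, put $Ax=\langle x,f\rangle e$. If $\|x\|=1$, then $|\langle Ax,x\rangle|=|\langle x,f\rangle|\,|\langle e,x\rangle|\le\frac12$. Thus
$$\|I+wA\|^2\le1+|w|+|w|^2,$$
and (3) holds with $c=\frac12$.

If the Hilbert space is $X$, then $\|GA\|=\|Ge\|$. If it is $Y$, then $\|AG\|=\sup_{\|x\|=1}|\langle Gx,f\rangle|$. A suitable choice of $e$ or $f$ makes this arbitrarily close to $1$. Hence $n_G\le\frac12$.

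Now let both $X$ and $Y$ be Hilbert spaces.

**If $n_G>0$, then $G$ is unitary.** Let $R=(I-G^*G)^{1/2}$, so that $\|Gx\|^2+\|Rx\|^2=\|x\|^2$. For every $S:X\to Y$ with $\|S\|\le1$, the Cauchy–Schwarz inequality gives

$$\|Gx+wSRx\|\le\|Gx\|+|w|\,\|Rx\|\le\sqrt{1+|w|^2}\,\|x\|.$$

Letting $t\to0$ in (1), we get $v(SR)=0$, and so $SR=0$. Since $S$ is arbitrary, $R=0$, that is, $G^*G=I$. Taking adjoints is a conjugate-linear surjective isometry, so $n_{G^*}=n_G>0$. The same argument then gives $GG^*=I$.

**If $G$ is unitary, then $n_G\ge\frac12$.** This is the classical numerical radius estimate. For each unit vector $x$, the functional $T\mapsto\langle G^*Tx,x\rangle$ is a state at $G$. Write $G^*T=P+iQ$ with $P,Q$ self-adjoint. Then $|\langle Px,x\rangle|$ and $|\langle Qx,x\rangle|$ are at most $v(T)$, so
$$\|T\|=\|G^*T\|\le\|P\|+\|Q\|\le2v(T).$$

Rank-one operators are not unitary, so the value $0$ always occurs. ∎

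## 5. Real spaces: proofs of (C) and (D)

*Proof of (C).* Let $W$ be $H$, $\mathcal L(H)$ or $\mathcal K(H)$. Each $A\in\mathcal L(H)$ acts on $W$ by $z\mapsto Az$, with norm at most $\|A\|$. If $J^*=-J$, then $\langle Jx,x\rangle=0$, so $\|I+wJ\|^2\le1+w^2\|J\|^2$.

Suppose that $n_G>0$. By (3) with $c=0$, every skew-adjoint $J$ satisfies $GJ=0$ if $X=W$, and $JG=0$ if $Y=W$.

However, $I$ is a linear combination of squares of skew-adjoint operators. In infinite dimension, pair off an orthonormal basis and rotate each pair through a right angle; this gives $J^2=-I$. In finite dimension $d\ge2$, let $J_{ij}$ rotate the $(i,j)$ coordinate plane through a right angle and vanish on its orthogonal complement. Then $\sum_{i<j}J_{ij}^2=-(d-1)I$. In either case we obtain $G=0$, a contradiction. ∎

*Proof of (D).* The function $|a-wb|^p+|b+wa|^p$ is continuously differentiable on $\mathbb R^3$. Its $w$-derivative at $w=0$ has absolute value

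$$p\,\big||a|^{p-1}|b|-|b|^{p-1}|a|\big|\le pM_p\,(|a|^p+|b|^p).$$

By compactness of $\{|a|^p+|b|^p=1\}$ and homogeneity, there is a function $\rho(w)=1+M_p|w|+o(|w|)$ such that

$$|a-wb|^p+|b+wa|^p\le\rho(w)^p(|a|^p+|b|^p)\qquad(a,b\in\mathbb R).\tag{4}$$

Split off one coordinate: $\ell_p(\Gamma)=\mathbb Re\oplus_pE$. Given $y\in\ell_p(\Gamma)$, choose a unit vector $f\in E$ with $y\in\operatorname{span}\{e,f\}$, and a norm-one $f^*\in E^*$ with $f^*(f)=1$. Define

$$A(ae+z)=af-f^*(z)e\qquad(a\in\mathbb R,\ z\in E).$$

Since $Ae=f$ and $Af=-e$, the operator $A$ maps $\operatorname{span}\{e,f\}$ isometrically onto itself. Also
$$(I+wA)(ae+z)=f^*(af-wz)\,e+(z+waf).$$
Applying (4) in each coordinate,

$$\|(I+wA)(ae+z)\|^p\le\|af-wz\|^p+\|z+waf\|^p\le\rho(w)^p\|ae+z\|^p.$$

So (3) holds with $c=M_p$.

Let $x\in X$ be a unit vector. If $X=\ell_p(\Gamma)$, take $y=x$, so that $\|GA\|\ge\|Gx\|$. If $Y=\ell_p(\Gamma)$, take $y=Gx$, so that $\|AG\|\ge\|Gx\|$. In both cases $n_G\|Gx\|\le M_p$. Take the supremum over $x$. ∎

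This completes the proof of the Main Theorem.

## 6. The other three theorems of [K]

### 6.1. The Lipschitz numerical range

Let $\operatorname{Lip}_0(X,X)$ be the space of Lipschitz self-maps of $X$ fixing $0$, normed by the Lipschitz constant. For $F$ in this space, put

$$W_L(F)=\left\{\frac{\xi(Fx-Fy)}{\|x-y\|}:\ x\ne y,\ \xi\in X^*,\ \|\xi\|=1,\ \xi(x-y)=\|x-y\|\right\}.$$

Let $V(F)$ be the set of values at $F$ of the states at $I$.

**Theorem** ([K, Theorem 5.2]). $\overline{\operatorname{conv}}\,W_L(F)=V(F)$.

The universal property of the Lipschitz-free space $\mathcal F(X)$ identifies $\operatorname{Lip}_0(X,X)$ isometrically with $\mathcal L(\mathcal F(X),X)$. Thus $V(F)$ is also the numerical range with respect to the linearization of $I$, as stated in [K]. The proof there uses an approximate description of numerical ranges and the Bishop–Phelps–Bollobás theorem. We avoid both by adapting Lumer's argument for linear operators (see [BD]).

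*Proof.* The functionals defining $W_L(F)$ are states, and $V(F)$ is compact and convex. This gives one inclusion.

Put $m=\sup\operatorname{Re}W_L(F)$ and $C=\|F\|$, and take $t>0$ with $tC<1$. For $x\ne y$, set $x'=x+t(Fx-Fy)$. Then $x'\ne y$, $\|Fx-Fx'\|\le tC^2\|x-y\|$, and

$$x'-y=(x-y)+t(Fx'-Fy)+t(Fx-Fx').$$

Apply a norm-one functional that norms $x'-y$, and take real parts:

$$\|x'-y\|\le\|x-y\|+tm\|x'-y\|+t^2C^2\|x-y\|.$$

Since $x'-y=(I+tF)x-(I+tF)y$, every state $\varphi$ at $I$ satisfies

$$1+t\operatorname{Re}\varphi(F)\le\|I+tF\|\le\frac{1+t^2C^2}{1-tm}.$$

Letting $t\to0$ gives $\operatorname{Re}\varphi(F)\le m$. Applying this to $\theta F$ for all $|\theta|=1$ gives the other inclusion by separation. ∎

### 6.2. Summability in finite dimension

Theorem 2.12 of [K] says that the sum below is finite. Its proof uses the Rogers–Shephard inequality. A triangular determinant suffices.

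**Theorem.** *If $Z$ is a real normed space of dimension $m\ge2$, then*
$$\sum_{\|u\|=1}n(Z,u)^{m-1}\le2^m\,m!.$$

*Proof.* Identify $Z$ with $\mathbb R^m$ using a basis of unit vectors with maximal absolute determinant. Then $|\det(z_1,\dots,z_m)|\le1$ for all unit vectors $z_k$, and the dual unit ball lies in $[-1,1]^m$.

Given $u$, take $z_1=u$ and any state $\varphi_1$ at $u$. For $k=2,\dots,m$, choose a unit vector $z_k$ annihilated by $\varphi_1,\dots,\varphi_{k-1}$, and a state $\varphi_k$ at $u$ with $|\varphi_k(z_k)|\ge n(Z,u)$. The matrix $(\varphi_i(z_k))$ is triangular, so $|\det(\varphi_1,\dots,\varphi_m)|\ge n(Z,u)^{m-1}$. Hence the simplex
$$\Delta_u=\operatorname{conv}\{0,\varphi_1,\dots,\varphi_m\}\subseteq[-1,1]^m$$
has volume at least $n(Z,u)^{m-1}/m!$.

Every $\varphi\in\Delta_u$ satisfies $\varphi(u)=\|\varphi\|$. So for $u\ne u'$, the set $\Delta_u\cap\Delta_{u'}$ lies in the hyperplane $\{\varphi:\varphi(u-u')=0\}$ and has volume zero. The volumes of the simplices therefore sum to at most $2^m$. ∎

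### 6.3. All values on one space

**Theorem** ([K, Theorem 6.4]). *Over either scalar field $\mathbb K$, there is a Banach space $X$ with $\mathcal N(\mathcal L(X))=[0,1]$.*

We use the planar norms of [K, Example 6.5], but need neither the formula for diagonal operators nor known values of the classical numerical index.

*Proof.* For $a\in[0,1]$, let $E_a$ be $\mathbb K^2$ with norm $\max\{|\beta|,|\alpha|+a|\beta|\}$. Let $W$ be the $\ell_1$-sum of all the $E_a$, and put $X=\mathbb K\oplus_\infty W$.

Fix $a$, and let $e,f\in W$ be the coordinate vectors of $E_a$. Put $y=(1,e)$ and $G(\lambda,z)=\lambda y$. The operator $T_0(\lambda,z)=\lambda(0,f)$ has norm one, and $\|G+wT_0\|=1+a|w|$ for $|w|\le1$. By (1), $n_G\le a$.

For the converse, write $x\in X$ as $(\lambda,\alpha e+\beta f+r)$, where $r$ has zero $E_a$-component. The functionals
$$x\mapsto\lambda,\qquad x\mapsto\alpha+\theta a\beta+\psi(r)\quad(|\theta|=1,\ \|\psi\|\le1)$$
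are states at $y$. The supremum of their absolute values at $x$ is
$$\max\{|\lambda|,\ |\alpha|+a|\beta|+\|r\|\}\ge a\|x\|.$$

For each such state $\varphi$ and each $z$ in the unit ball of $W$, the functional $T\mapsto\varphi(T(1,z))$ is a state at $G$. The unit ball of $X$ is the absolutely convex hull of these vectors $(1,z)$. Hence $v(T)\ge a\sup_z\|T(1,z)\|=a\|T\|$, and $n_G=a$. ∎

## Appendix: the definitions agree

This known equivalence ([M], [K, Proposition 3.3]) was not used above. Put $m(t)=\max_{|w|=t}\|G+wT\|$ and

$$s(T)=\inf_{\delta>0}\sup\{|y^*(Tx)|:\ \|x\|=\|y^*\|=1,\ \operatorname{Re}y^*(Gx)>1-\delta\}.$$

If unit vectors $x_k,y_k^*$ satisfy $\operatorname{Re}y_k^*(Gx_k)\to1$, then every weak\* cluster point of the functionals $R\mapsto y_k^*(Rx_k)$ is a state at $G$. Hence $s(T)\le v(T)$.

For $t>0$, choose $|w_t|=t$ and unit vectors $x_t,y_t^*$ with $\operatorname{Re}y_t^*((G+w_tT)x_t)\ge m(t)-t^2$. Since $m(t)\ge1$, we have $\operatorname{Re}y_t^*(Gx_t)\to1$ as $t\to0$. By (1),

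$$v(T)\le\frac{m(t)-1}{t}\le|y_t^*(Tx_t)|+t.$$

Therefore $v(T)=s(T)=\lim_{t\to0^+}(m(t)-1)/t$. Together with (1), this shows that $n_G$ is the largest $k$ with $s(T)\ge k\|T\|$ for all $T$. It is also the largest $k$ with $\max_{|w|=1}\|G+wT\|\ge1+k\|T\|$ for all $T$.
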